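\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ba}{\mathbf a}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bl}{\boldsymbol\lambda}

\begin{document}

\title{Polynomials in the logarithms of the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

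\begin{abstract}
Let $h(y;j)$ be the dimension of the $\Q$-vector space spanned by the products of at most $j$ logarithms of primes up to~$y$. The logarithms of the primes are conjectured to be algebraically independent, which would give $h(y;j)=\binom{\pi(y)+j}{j}$. Baker's theorem gives $h(y;j)>j\pi(y)$, a bound that is linear in each variable. We prove unconditionally that $h(y;j)\ge y^{2j/(j+2)-o(1)}$ for fixed~$j$, which is superlinear from the cubic case onward. We also prove that, for every~$A$ and all large~$y$, we have $h(y;j)\ge j^A$ in all degrees $j\le\exp(y^{1/(2A+3)})$. Consequently, if the logarithms of the primes generate a field of finite transcendence degree, then the variety defined by the relations among the first $n$ of them has degree at least $\exp(n^c)$. The proofs combine Siegel's lemma, the propagation of smallness around branch points, and additive patterns of smooth numbers.
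\end{abstract}

\maketitle

\section{Introduction}

Unique factorization says that the numbers $\log 2,\log 3,\log 5,\dots$ satisfy no linear relation over the rationals. Whether they satisfy any polynomial relation is one of the central questions of transcendental number theory; Waldschmidt's book~\cite{W} gives a full account of it. Our subject is how many independent relations there can be in a given degree, and we measure this with the following quantities.

\begin{definition}
Let $y\ge2$ be a real number and $j$ a positive integer.
\begin{enumerate}
\item Let $\cV(y;j)$ be the $\Q$-vector space spanned by all products $\log p_1\cdots\log p_r$, where $0\le r\le j$ and $p_1,\dots,p_r$ are primes up to~$y$, not necessarily distinct. We set $h(y;j)=\dim_\Q\cV(y;j)$.
\item The rational polynomials that vanish at the point $(\log p)_{p\le y}$ define an affine variety, whose Hilbert function is $j\mapsto h(y;j)$. We write $d(y)$ for the dimension of this variety and $\delta(y)$ for its degree. Thus $d(y)$ is the transcendence degree of the field $\Q(\log p\colon p\le y)$, and $h(y;j)\sim\delta(y)j^{d(y)}/d(y)!$ as $j\to\infty$.
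\end{enumerate}
\end{definition}

The expected answer is a special case of the conjecture on the algebraic independence of logarithms of algebraic numbers.

\smallskip
\noindent{\bf Algebraic Independence Conjecture.} For all $y$ and $j$ we have $h(y;j)=\binom{\pi(y)+j}{j}$.
\smallskip

Baker~\cite[Theorem~2.1]{Ba}, extending the theorems of Hermite--Lindemann and Gelfond--Schneider, proved that $1$ and the numbers $\log p$ are linearly independent over the algebraic numbers. The standard bounds for a variety that lies in no hyperplane then give
\begin{equation}\label{baker}
h(y;j)\ge j\pi(y)+1\qquad\text{and}\qquad\delta(y)\ge\pi(y)-d(y)+1.
\end{equation}
Much less is known about nonlinear relations. The six exponentials theorem and its generalization by Roy~\cite{R} bound from below the rank of a matrix of logarithms, and so exclude certain systems of determinantal relations. Roy and Waldschmidt~\cite{RW} showed that if $d(y)=1$, then no nonzero rational quadratic form vanishes at $(\log p)_{p\le y}$. The theory of $G$-functions, begun by Siegel~\cite{S} and developed by Galochkin~\cite{G}, excludes relations of bounded degree among logarithms of rational numbers that are extremely close to~$1$. To our knowledge, none of this work yields an unconditional lower bound for $h(y;j)$, in any fixed degree, that grows faster than a multiple of~$\pi(y)$.

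Our first theorem gives such a bound in every degree $j\ge3$.

\begin{theorem}\label{fixed}
For each positive integer $j$ and all $y\ge2$,
\[
h(y;j)\gg_j\frac{y^{2j/(j+2)}}{(\log y)^{2j+2}}.
\]
\end{theorem}

\noindent For example, $h(y;3)\ge y^{6/5-o(1)}$. Much more is true when the degree grows with~$y$.

\begin{theorem}\label{growing}
Let $A$ be a positive integer, and let $y$ be sufficiently large in terms of~$A$.
\begin{enumerate}
\item We have $h(y;j)\ge j^A$ for all $j\le\exp(y^{1/(2A+3)})$.
\item We have $h(y;j)\ge y^A$ for all $j\ge(\log y)^{8A+2}$.
\end{enumerate}
\end{theorem}

Part~(a) says that, through an enormous range of degrees, the Hilbert function is as large as one would expect for a variety of dimension~$A$. A variety of smaller dimension can behave in this way only if its degree is very large, and so we can also improve the second inequality in~\eqref{baker}.

\begin{cor}\label{degree}
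For each positive integer $d$ there is a constant $c_d>0$ such that, for all sufficiently large~$y$, either $d(y)>d$ or
\[
\delta(y)\ge\exp\bigg(c_d\frac{y^{1/(2d+2)}}{\log y}\bigg).
\]
\end{cor}

Theorem~\ref{growing} and Corollary~\ref{degree} both come from the following result, which also provides an effective measure of simultaneous approximation. We write $\|\theta\|$ for the distance from $\theta$ to the nearest integer.

\begin{theorem}\label{general}
There are absolute constants $C_0$ and $y_0$ with the following property. Let $y\ge y_0$, let $m$ and $j$ be positive integers, and put $H=\binom{m+j}{m}$. Suppose that
\begin{equation}\label{range}
\log(yH)\le\frac{y^{1/(m+1)}}{50\log y},
\end{equation}
and define $\kappa=C_0\,m\log y\log(yH)/\sqrt H$.
\begin{enumerate}
\item We have $h(y;j)\ge1/\kappa$.
\item If $\kappa\le1$, then for every integer $q$ exceeding an effectively computable bound $q_0(y,j,m)$, some product $\theta$ of at most $j$ logarithms of primes up to~$y$ satisfies $\|q\theta\|\ge q^{-\kappa}$.
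\end{enumerate}
\end{theorem}

We make the deductions at once, using the inequalities $(j/m)^m\le H\le(j+1)^m$.

For Theorem~\ref{growing}(a), take $m=2A+1$. Then~\eqref{range} holds in the stated range, and we obtain $h(y;j)\gg_A j^{A+1/2}/\log^2(jy)$. This suffices when $j\ge(\log y)^5$, and for smaller~$j$ we have $h(y;j)\ge\pi(y)\ge j^A$.

For Theorem~\ref{growing}(b), we may assume that $j=\lceil(\log y)^{8A+2}\rceil$, and we take $m=\lfloor\log y/(4\log\log y)\rfloor-1$. Then $y^{1/(m+1)}\ge(\log y)^4$ and $y^{(8A+1)/4-o(1)}\le H\le y^{O_A(1)}$. Hence~\eqref{range} holds, and $h(y;j)\ge y^{A+1/8-o(1)}$.

For Corollary~\ref{degree}, take $m=2d+1$ and $j=\big\lfloor\exp\big(y^{1/(m+1)}/(100m\log y)\big)\big\rfloor$. Again~\eqref{range} holds, so $h(y;j)\gg_d j^{d+1/2}/\log^2j$. If $d(y)\le d$, then $h(y;j)\le\delta(y)(j+1)^d$ by Lemma~\ref{chardin}, and therefore $\delta(y)\ge j^{1/3}$ for large~$y$.

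\begin{remark}
These results fall short of the Algebraic Independence Conjecture. They do not exclude any single prescribed relation, and they do not show that $d(y)\ge2$ for some~$y$. The latter would follow if Theorem~\ref{growing}(a), with $A=2$, held for one value of $y$ and all~$j$.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{general} follows Siegel's method~\cite{S}, and it takes three ideas from Fischler's work~\cite{F} on odd zeta values. The first is to impose only about $n\sqrt H$ conditions on $nH$ unknowns, which keeps the coefficients of the auxiliary function small. The second is the estimate for denominators, of which Lemma~\ref{denominators} is a variant. The third is that the zero estimate need only treat vectors whose coordinate corresponding to the number~$1$ is nonzero.

Our Wronskian argument is a simple case of the multiplicity estimates at several points that descend from Shidlovsky's lemma (see~\cite{BB}). Passing from a measure of approximation to a dimension is standard; Li~\cite{L} gives a recent example. The pigeonhole argument in Section~\ref{grid section} is of the kind used by Erd\H os, Stewart, and Tijdeman~\cite{EST} to construct $S$-unit equations with many solutions. Finally, Proposition~\ref{zeros} is modelled on the square-root bounds of Borwein, Erd\'elyi, and K\'os~\cite{BEK} for the real zeros of polynomials with restricted coefficients.
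\end{remark}

It remains to prove Theorem~\ref{fixed}, which we do in Section~\ref{fixed section}, and Theorem~\ref{general}, which we do in Section~\ref{measure section}.

\section{Conventions and plan of the proofs}

A positive integer is \emph{$y$-smooth} if it has no prime factor exceeding~$y$. The \emph{length} of a polynomial is the sum of the absolute values of its coefficients. Logarithms take their principal values unless we say otherwise, and zeros are counted with multiplicity. Boldface letters denote $m$-tuples. For a multi-index $\alpha$ we write $|\alpha|=\alpha_1+\dots+\alpha_m$ and $\bZ^\alpha=Z_1^{\alpha_1}\cdots Z_m^{\alpha_m}$.

In Sections~\ref{zero section} and~\ref{fixed section}, implied constants may depend on~$j$; after that they are absolute. The integer $n$ is always taken to be sufficiently large in terms of the parameters fixed before it.

\subsection{Sketch of the arguments}

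Both proofs use an auxiliary function that is a polynomial in $z$ and in logarithms of linear functions of~$z$. We evaluate it at many rational points, chosen so that every one of the linear functions takes a value whose numerator and denominator are $y$-smooth. All the Taylor coefficients at all these points then lie in the single space~$\cV(y;j)$.

For Theorem~\ref{fixed} we use about $X^2$ linear functions, and hence about $X^{2j}$ products of $j$ logarithms. Farey fractions supply about $(y/X)^2$ suitable points. If $h(y;j)$ is small, Siegel's lemma gives an auxiliary function with a zero of high order at each point. On the other hand, continuing the function around its rightmost branch point removes one logarithm from each surviving term, and after $j$ such steps we reach a nonzero integer polynomial, which cannot be very small. Each step loses a factor of about~$X$, the square root of the number of branch points. Hence there can be only about $X^j$ zeros of high order. The two counts balance when $X^j$ is about $(y/X)^2$.

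For Theorem~\ref{general} we use only $m$ linear functions, but we allow high powers of their logarithms, which gives $H$ monomials. Since $m$ is small, there can be far more suitable points than there are primes up to~$y$. We construct an auxiliary function whose first $n$ Taylor coefficients at each point have size about $e^{-n\sqrt H}$. If the monomials had very good rational approximations, then substituting those approximations would turn the coefficients into zeros. A Wronskian shows that this cannot happen at more than $H$ points.

\subsection{Layout of the paper}

Section~\ref{zero section} bounds the number of zeros of a polynomial in logarithms, and Section~\ref{fixed section} deduces Theorem~\ref{fixed}. Section~\ref{grid section} constructs the patterns of smooth numbers, and Section~\ref{measure section} uses them to prove Theorem~\ref{general}. These two pairs of sections are independent of each other. Appendix~\ref{appendix} collects four standard tools.

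\section{Polynomials in logarithms have few zeros}\label{zero section}

We use Hadamard's three circles theorem in the following form. Suppose that $f$ is holomorphic with $|f|\le1$ on an open disc of radius~$r_2$, and that $|f|\le e^{-E}$ on the concentric closed disc of radius~$r_1$. Then on the concentric disc of radius $r\in[r_1,r_2)$,
\begin{equation}\label{circles}
|f|\le\exp\bigg({-E}\,\frac{\log(r_2/r)}{\log(r_2/r_1)}\bigg).
\end{equation}

For $0<\rho\le\frac1{32}$, define a domain on the Riemann surface of the logarithm by
\[
\Omega_\rho=\{re^{i\theta}\colon 0<r<16,\ |\theta|<\pi\}\cup\{re^{i\theta}\colon 0<r<4\rho,\ |\theta|<3\pi\}.
\]
The next lemma carries smallness from a small disc to a circle around the branch point. The factor $\sqrt\rho$ in it is the source of our saving.

\begin{lemma}\label{propagate}
Let $4\rho\le w_0\le4$ and $E\ge0$. Suppose that $f$ is holomorphic with $|f|\le1$ on~$\Omega_\rho$, and that $|f(w)|\le e^{-E}$ on the disc $|w-w_0|\le\rho$ in the principal sheet. Then, for an absolute constant $c>0$,
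\[
|f(\rho e^{i\theta})|\le\exp\bigg({-}\frac{cE\sqrt\rho}{\log(1/\rho)}\bigg)\qquad(|\theta|\le2\pi).
\]
\end{lemma}

\begin{proof}
Substitute $w=w_0v^2$. The disc $|v-1|<1$ maps into~$\Omega_\rho$. Since $|v^2-1|\le3|v-1|$ there, the disc $|v-1|\le\rho/12$ maps into $|w-w_0|\le\rho$.

Now let $w=\rho e^\eta$ with $|\eta|\le\frac12$, which corresponds to $v=\sqrt{\rho/w_0}\,e^{\eta/2}$. We have $\sqrt\rho/3\le|v|\le\frac23$ and $|\arg v|\le\frac14$, so
\[
|v-1|^2\le1-|v|\big(2\cos\tfrac14-\tfrac23\big)\le1-|v|.
\]
Therefore $\log(1/|v-1|)\ge|v|/2\ge\sqrt\rho/6$, and~\eqref{circles} gives
\[
|f(\rho e^\eta)|\le e^{-E'}\quad\text{for }|\eta|\le\tfrac12,\qquad\text{where }E'=\frac{E\sqrt\rho}{6\log(12/\rho)}.
\]

The function $\eta\mapsto f(\rho e^\eta)$ is holomorphic and bounded by~$1$ on every disc of radius $\frac54$ centered on the segment $[-2\pi i,2\pi i]$. By~\eqref{circles} with radii $\frac12,1,\frac54$, a bound $e^{-E''}$ on the concentric disc of radius $\frac12$ implies the bound $e^{-E''/5}$ on the disc of radius~$1$. We may therefore move the center by $\pm i/2$ at the cost of a factor~$5$ in the exponent. Thirteen steps in each direction cover the segment.
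\end{proof}

\begin{definition}
Let $X\ge2$, and let $\cS\subset[0,1]$ be a finite set whose distinct elements differ by at least~$X^{-2}$. Put $L_s(z)=(z+s)\log(z+s)$. For an integer $k\ge0$ and a real number $G\ge1$, a \emph{form of degree $k$ and size~$G$} is an expression
\[
\sum_{\substack{\sigma\subset\cS\\ \#\sigma=k}}Q_\sigma(z)\prod_{s\in\sigma}L_s(z)
\]
in which the $Q_\sigma\in\Z[z]$ are not all zero, have degrees at most~$G$, and have total length at most~$e^G$.
\end{definition}

\begin{prop}\label{zeros}
A form of degree $j$ and size $G$ has $O\big(GX^j(\log X)^{j+1}\big)$ zeros in the interval~$[2,3]$.
\end{prop}

\begin{proof}
Call the form~$F_j$. Given a form $F_k$ of degree $k\ge1$, let $s_k$ be the least element of $\cS$ that occurs in one of its nonzero terms, and write
\begin{equation}\label{split}
F_k=L_{s_k}F_{k-1}+F_k^*,
\end{equation}
where $F_{k-1}$ and $F_k^*$ involve only elements $s>s_k$. Then $F_{k-1}$ is a form of degree $k-1$ and size~$G$. In this way we obtain $s_j<\dots<s_1$ and a nonzero polynomial $F_0\in\Z[z]$. We also put $s_{j+1}=-\frac52$ and $\rho=1/(8X^2)$.

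In the variable $w=z+s_k$, both $F_{k-1}$ and $F_k^*$ are holomorphic off the ray $(-\infty,-8\rho]$. By~\eqref{split}, therefore, $F_k$ continues holomorphically to~$\Omega_\rho$. On this domain $|z|\le17$, and each function $L_s$ that occurs is bounded by~$230$. Thus $|F_k|\le B$ there, where $B=(17e)^G230^j$, so that $\log B\ll G$. For $0\le k\le j$, define $E_k\in[0,\infty]$ by
\[
\max_{|z+s_{k+1}|\le\rho}|F_k(z)|=Be^{-E_k}.
\]
The leading coefficient of $F_0$ is a nonzero integer, so Cauchy's inequality gives $Be^{-E_0}\ge\rho^G$. Hence $E_0\ll G\log X$.

Let $1\le k\le j$. We apply Lemma~\ref{propagate} to $F_k/B$ with $w_0=s_k-s_{k+1}$, which lies in $[8\rho,\frac72]$. It gives
\[
|F_k|\le B\exp\big({-}c'E_k/(X\log X)\big)\qquad\text{at }w=\rho e^{i\theta},\ |\theta|\le2\pi,
\]
for an absolute constant $c'>0$. For $0\le\theta\le2\pi$, equation~\eqref{split} shows that the values of $F_k$ at the arguments $\theta$ and $\theta-2\pi$ differ by $2\pi iwF_{k-1}$. By the maximum principle,
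\[
e^{-E_{k-1}}\le\rho^{-1}\exp\big({-}c'E_k/(X\log X)\big),
\]
and so $E_k\ll X\log X\,(E_{k-1}+\log X)$. Induction yields $E_j\ll GX^j(\log X)^{j+1}$. In particular, $F_j$ does not vanish identically.

Finally, suppose that $F_j$ has $N$ zeros in $[2,3]$. It is holomorphic and bounded by $B$ for $|z-\frac52|\le2$. Dividing out these zeros and using the maximum principle, we find that $|F_j|\le B(\frac23)^N$ for $|z-\frac52|\le\frac12$. Hence $N\ll E_j$.
\end{proof}

\section{Deducing the bound in fixed degree}\label{fixed section}

\begin{proof}[Proof of Theorem~\ref{fixed}]
We may assume that $y$ is large in terms of~$j$. Let $X,Y\ge2$ be integers with $4XY\le y$, to be chosen at the end. Let $\cS$ be the set of fractions in $[0,1]$ with denominator at most~$X$, and let $\cT$ be the set of fractions in $[2,3]$ with denominator at most~$Y$. Then $\#\cS\asymp X^2$ and $\#\cT\asymp Y^2$, and distinct elements of $\cS$ differ by at least~$X^{-2}$.

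For $s\in\cS$ and $t\in\cT$, the numerator and denominator of $t+s$ are at most $4XY\le y$. Therefore the finitely many numbers
\begin{equation}\label{products}
\prod_{s\in\sigma}\log(t+s)\qquad(t\in\cT,\ \sigma\subset\cS,\ \#\sigma\le j)
\end{equation}
all lie in $\cV(y;j)$. Fix a basis of this space in which they all have integer coordinates. Suppose for the moment that
\begin{equation}\label{small}
2\,h(y;j)\,\#\cT\le\binom{\#\cS}{j}.
\end{equation}

For $s\in\cS$ with denominator~$b$, put $\ell_s(z)=b(z+s)\in\Z[z]$. We look for polynomials $P_\sigma\in\Z[z]$ of degree less than~$n$, not all zero, such that
\[
F(z)=\sum_{\substack{\sigma\subset\cS\\ \#\sigma=j}}P_\sigma(z)\prod_{s\in\sigma}\ell_s(z)^n\log(z+s)
\]
vanishes to order at least $n$ at every point of~$\cT$.

To bound the resulting equations, write $(1+v)^n\log(1+v)=\sum_k\gamma_kv^k$, and let $d_n=e^{O(n)}$ be the least common multiple of $1,\dots,n$. For $k<n$ we have $|\gamma_k|\le2^n$ and $d_n\gamma_k\in\Z$. Moreover,
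\[
\ell_s(t+u)^n\log(t+u+s)=\big(\ell_s(t)+bu\big)^n\log(t+s)+\sum_{k\ge0}\gamma_k\ell_s(t)^{n-k}b^ku^k.
\]
Let $b'$ be the denominator of~$t$. After multiplication by $(b')^nd_n$, a factor that does not depend on~$s$, each of the first $n$ coefficients of this series is an integer combination of $1$ and $\log(t+s)$ with weights of size~$y^{O(n)}$.

Now multiply any one of the first $n$ Taylor coefficients of $F$ at $t$ by $(b')^{(j+1)n}d_n^j$. The result is a linear form in the coefficients of the~$P_\sigma$, and the coefficients of this form are integer combinations of the numbers~\eqref{products} with weights of size~$y^{O(n)}$. Taking coordinates in our basis, we obtain altogether $n\,h(y;j)\,\#\cT$ linear equations with integer coefficients in $n\binom{\#\cS}{j}$ unknowns. The coordinates of the numbers~\eqref{products} do not depend on~$n$, so for large $n$ the coefficients of the equations still have size~$y^{O(n)}$. By~\eqref{small} and Lemma~\ref{siegel}, there is a nonzero integer solution of size~$y^{O(n)}$.

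Since $\ell_s(z)^n\log(z+s)=b\,\ell_s(z)^{n-1}L_s(z)$, the resulting function $F$ is a form of degree $j$ and size $O(n\log y)$. It has at least $n\,\#\cT$ zeros in $[2,3]$. Proposition~\ref{zeros} therefore gives
\begin{equation}\label{Ybound}
Y^2\le K^2X^j(\log y)^{j+2}
\end{equation}
for a constant $K\ge1$ depending only on~$j$.

We now choose
\[
X=\big\lfloor c\,y^{2/(j+2)}/\log y\big\rfloor\qquad\text{and}\qquad Y=\big\lceil2KX^{j/2}(\log y)^{(j+2)/2}\big\rceil,
\]
where $c=c(j)>0$ is small enough that $4XY\le y$. Then~\eqref{Ybound} is false, and so~\eqref{small} is false as well. Hence
\[
h(y;j)\gg\frac{X^{2j}}{Y^2}\gg\frac{X^j}{(\log y)^{j+2}}\gg\frac{y^{2j/(j+2)}}{(\log y)^{2j+2}}.\qedhere
\]
\end{proof}

\section{Large smooth grids exist}\label{grid section}

The integers in the last section were smooth simply because they were at most~$y$. From now on we use smooth integers that are much larger.

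\begin{definition}
A \emph{grid} of width $m$ and scale $x\ge1$ consists of a tuple $\ba=(a_1,\dots,a_m)$ of distinct nonzero integers with $|a_l|\le x$, together with a set $\cT$ of integers in $(4x,5x]$. The grid is \emph{$y$-smooth} if $t,t+a_1,\dots,t+a_m$ are all $y$-smooth for every $t\in\cT$.
\end{definition}

\begin{lemma}\label{grids}
Let $y$ exceed a suitable absolute constant, and let $m$ and $r$ be positive integers with
\[
\log y\le r\le\frac{y^{1/(m+1)}}{16\log y}.
\]
Then there is a $y$-smooth grid of width $m$ and scale $x\le y^r/4$ with $\#\cT\ge2^r$.
\end{lemma}

\begin{proof}
The products of exactly $r$ primes up to~$y$ give at least $\pi(y)^r/r!\ge\big(y/(2r\log y)\big)^r$ distinct $y$-smooth integers in $(1,y^r]$. This range is covered by at most $5r\log y\le5r^2\le2^r$ intervals of the form $(4x,5x]$ with $4x<y^r$. One of these intervals therefore contains $K$ integers that are $y$-smooth, where
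\[
K\ge\bigg(\frac y{4r\log y}\bigg)^r.
\]
The hypotheses imply that $m\le\log y$ and $K\ge4\sqrt y$. In particular, $K\ge2m$ and $x\ge1$.

There are thus at least $(K/2)^{m+1}$ tuples $(t,t+a_1,\dots,t+a_m)$ of distinct $y$-smooth integers in this interval. The tuple $\ba$ takes at most $(2x)^m\le y^{rm}$ values, so one value occurs for at least
\[
\frac{(K/2)^{m+1}}{y^{rm}}\ge\bigg(\frac y{(8r\log y)^{m+1}}\bigg)^r\ge2^r
\]
different integers~$t$.
\end{proof}

\section{The logarithms on a grid resist rational approximation}\label{measure section}

\begin{notation}
Fix a positive integer $j$ and a grid $(\ba,\cT)$ of width $m$ and scale~$x$, and put
\[
H=\binom{m+j}{m},\qquad\Lambda=m\log2x+\log2j.
\]
Thus $H$ is the number of multi-indices $\alpha$ with $|\alpha|\le j$, and $\Lambda>1$. Let $\bff(z)$ be the tuple with entries $\log(1+a_lz)$. For $t\in\cT$ we have $\bff(1/t+u)=\bl_t+\bg_t(u)$, where
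\[
\bl_t=\bigg(\log\frac{t+a_l}{t}\bigg)_{l\le m}\qquad\text{and}\qquad\bg_t(u)=\bigg(\log\Big(1+\frac{a_lt}{t+a_l}\,u\Big)\bigg)_{l\le m}.
\]
For a polynomial $P(z,\bZ)$ we write $P_\beta=\partial_\bZ^\beta P/\beta!$. If $P$ has total degree at most $j$ in~$\bZ$, then Taylor's formula gives
\begin{equation}\label{taylor}
P\big(1/t+u,\bff(1/t+u)\big)=\sum_{|\beta|\le j}\bl_t^\beta\,P_\beta\big(1/t+u,\bg_t(u)\big).
\end{equation}
We let $e_{t,k,\beta}\in\Q$ denote the coefficient of $u^k$ in $P_\beta\big(1/t+u,\bg_t(u)\big)$.
\end{notation}

We first construct small linear forms in the numbers~$\bl_t^\beta$.

\begin{lemma}\label{auxiliary}
There is an absolute constant $C_1\ge1$ with the following property. Suppose that $H\ge4$ and that $n$ is large. Then there are a nonzero polynomial $P\in\Z[z,\bZ]$, of degree less than $n$ in $z$ and total degree at most $j$ in~$\bZ$, and positive integers~$D_t$, such that for all $t\in\cT$ and $0\le k<n$:
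\begin{enumerate}
\item each $D_te_{t,k,\beta}$ is an integer, and $D_t\sum_\beta|e_{t,k,\beta}|\le e^{C_1n\Lambda}$;
\item $D_t\big|\sum_\beta e_{t,k,\beta}\,\bl_t^\beta\big|\le e^{C_1n\Lambda-n\sqrt H/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=\lfloor n\sqrt H\rfloor$, so that $M\le nH/2$. We require $F(z)=P(z,\bff(z))$ to vanish to order at least $M$ at $z=0$. This imposes $M$ linear equations on the $nH$ coefficients of~$P$. By Lemma~\ref{denominators}, after multiplication by the integer $\Delta(j,M)$ defined there, these equations have integer coefficients of size~$e^{O(M\Lambda)}$. Since $M/(nH-M)\le2/\sqrt H$, Lemma~\ref{siegel} gives a nonzero solution $P$ of length~$e^{O(n\Lambda)}$.

The polynomials $P_\beta$ have integer coefficients, and their total length is at most $2^j$ times the length of~$P$. For large $n$ this is again~$e^{O(n\Lambda)}$. The numbers $a_lt/(t+a_l)$ have absolute value at most~$2x$, and they have the common denominator $Q_t=\prod_l(t+a_l)\le(6x)^m$. Part~(a) now follows from Lemma~\ref{denominators}, with
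\[
D_t=t^nQ_t^n\Delta(j,n)=e^{O(n\Lambda)}.
\]

For $|z|\le1/(2x)$, the entries of $\bff(z)$ are bounded by $\log2<1$, so $|F(z)|\le e^{O(n\Lambda)}$. By Schwarz's lemma, $|F(z)|\le(\frac23)^Me^{O(n\Lambda)}$ for $|z|\le1/(3x)$. This last disc contains the disc of radius $1/(12x)$ about~$1/t$. By~\eqref{taylor}, the sum in part~(b) is the $k$th Taylor coefficient of $F$ at~$1/t$, and so Cauchy's inequality bounds it by $(12x)^n(\frac23)^Me^{O(n\Lambda)}$. Part~(b) follows because $\log\frac32>\frac13$.
\end{proof}

The next lemma limits the number of points at which all these linear forms can vanish on a rational vector. The vector may vary from point to point.

\begin{lemma}\label{wronskian}
Let $P\in\Q[z,\bZ]$ be nonzero, of degree less than $n$ in $z$ and total degree at most $j$ in~$\bZ$. Suppose that for each $t\in\cT$ there are rational numbers $p_{t,\beta}$, with $p_{t,0}\ne0$, such that
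\[
\sum_{|\beta|\le j}p_{t,\beta}\,e_{t,k,\beta}=0\qquad(0\le k<n).
\]
Then $(n-H)\,\#\cT\le nH+mH^2$.
\end{lemma}

\begin{proof}
We may assume that $\cT$ is nonempty. Let $\cU$ be the $\Q$-span of the polynomials~$P_\beta$, and let $U_1,\dots,U_\mu$ be a basis of it, so that $1\le\mu\le H$. Define
\[
\cD=\frac\partial{\partial z}+\sum_{l=1}^m\frac{a_l}{1+a_lz}\frac\partial{\partial Z_l}\qquad\text{and}\qquad W=\det\big(\cD^{k-1}U_\nu\big)_{1\le k,\nu\le\mu}.
\]
Each operator $\partial/\partial Z_l$ commutes with~$\cD$. It also maps $\cU$ to itself nilpotently, and so has trace zero on~$\cU$. Hence $\partial W/\partial Z_l=0$, which means that $W$ is a rational function of $z$ alone.

Put $T(z)=\prod_l(1+a_lz)$. By induction on~$k$, the expression $T^k\cD^kU_\nu$ is a polynomial of degree less than $n+km$ in~$z$. Therefore $T^{\mu(\mu-1)/2}W$ is a polynomial of degree at most $nH+mH^2$.

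Fix $t\in\cT$. The substitution $z=1/t+u$, $\bZ=\bg_t(u)$ turns $\cD$ into $d/du$. Thus $W(1/t+u)$ is the Wronskian of the $\mu$ functions $U_\nu(1/t+u,\bg_t(u))$. This substitution is injective on $\C[z,\bZ]$. Indeed, continuation around $z=-1/a_l$ adds $2\pi i$ to the $l$th entry of $\bg_t$ and leaves the others unchanged, so a polynomial in the kernel vanishes on $\bg_t(u)+2\pi i\Z^m$ for every small~$u$ and must be zero. Our $\mu$ analytic functions are therefore linearly independent over~$\C$, and $W\ne0$.

The polynomial $\sum_\beta p_{t,\beta}P_\beta\in\cU$ is nonzero, since its part of top degree in $\bZ$ is $p_{t,0}$ times that of~$P$. By hypothesis, its image under the substitution vanishes to order at least $n$ at $u=0$. We may take it as one of the basis vectors, which changes $W$ only by a nonzero constant factor. Hence $W$ vanishes at $1/t$ to order at least $n-\mu+1>n-H$. Summing over $t\in\cT$ and comparing with the degree proves the lemma.
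\end{proof}

\begin{prop}\label{measure}
Put $\kappa_0=12C_1\Lambda/\sqrt H$, and suppose that $\kappa_0\le1$ and $\#\cT>H$. Then for every integer $q$ exceeding a bound effectively computable from $m$, $j$, and~$x$,
\[
\max_{t\in\cT,\ |\beta|\le j}\big\|q\bl_t^\beta\big\|\ge q^{-\kappa_0}.
\]
\end{prop}

\begin{proof}
Suppose that the inequality fails for some large~$q$. Let $p_{t,\beta}$ be an integer nearest to~$q\bl_t^\beta$; in particular, $p_{t,0}=q\ne0$. The assumption $\kappa_0\le1$ implies that $H\ge4$, so we may apply Lemma~\ref{auxiliary} with $n=\lceil5\log q/\sqrt H\rceil$.

For large $q$ we have $n\le6\log q/\sqrt H$, and so the bound in part~(a) of that lemma is at most~$q^{\kappa_0/2}$. Since $C_1\Lambda\le\sqrt H/12$, the bound in part~(b) is at most $e^{-n\sqrt H/4}\le q^{-5/4}$. Therefore, for $t\in\cT$ and $0\le k<n$,
\[
\bigg|D_t\sum_\beta p_{t,\beta}\,e_{t,k,\beta}\bigg|\le q\cdot q^{-5/4}+q^{\kappa_0/2}q^{-\kappa_0}<1.
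\]
The left-hand side is an integer, so it is zero. Lemma~\ref{wronskian} now gives $(n-H)(H+1)\le nH+mH^2$, which is false once $n>(m+1)H^2+H$. All the largeness conditions that we have imposed on $n$ and $q$ are effective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $r=\lceil2\log(yH)\rceil$. Then $\log y\le r\le3\log(yH)$, so~\eqref{range} allows us to apply Lemma~\ref{grids}. We obtain a $y$-smooth grid of width $m$ with $\#\cT\ge2^r>H$ and $2x\le y^r$. Since $j\le H$, this grid has $\Lambda\ll m\log y\log(yH)$. We may therefore choose the absolute constant $C_0$ so that $\kappa_0\le\kappa/2$.

Suppose that $\kappa\le1$. Because the grid is $y$-smooth, each $\bl_t^\beta$ with $|\beta|\le j$ is an integer combination of products $\theta$ of at most $j$ logarithms of primes up to~$y$. Let $K\ge1$ bound the sum of the absolute values of the weights in each of these combinations. By Proposition~\ref{measure}, for every large $q$ one of the products satisfies
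\[
\|q\theta\|\ge K^{-1}q^{-\kappa/2}\ge q^{-\kappa}.
\]
The grid, and hence~$K$, can be found by a finite search. This proves part~(b).

Part~(a) follows from part~(b) and Lemma~\ref{dirichlet} when $\kappa\le1$, and it is trivial when $\kappa>1$.
\end{proof}

\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}

\section{Appendix: Some Diophantine and algebraic tools}\label{appendix}

We use Siegel's lemma in the form given in~\cite[Lemma~2.9.1]{BG}.

\begin{lemma}\label{siegel}
A system of $M$ homogeneous linear equations in $N>M$ unknowns, with integer coefficients of absolute value at most $B\ge1$, has a nonzero integer solution whose entries have absolute value at most $(NB)^{M/(N-M)}$.
\end{lemma}

The point of the next estimate, as in~\cite[Lemma~2]{F}, is that its dependence on $j$ is only logarithmic.

\begin{lemma}\label{denominators}
For positive integers $j$ and~$M$, let $\Delta(j,M)$ be the least common multiple of all products of at most $j$ positive integers whose sum is at most~$M$.
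\begin{enumerate}
\item We have $\log\Delta(j,M)\ll M\log2j$.
\item Let $b_1,\dots,b_r$, where $r\le j$, be rational numbers with common denominator $Q$ and absolute values at most $B\ge1$. For $k\le M$, the coefficient of $u^k$ in $\prod_i\log(1+b_iu)$ has absolute value at most $(2B)^M$, and it becomes an integer when multiplied by $Q^M\Delta(j,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In any one of the products defining $\Delta(j,M)$, a prime power $p^e$ divides at most $\min\{j,\lfloor M/p^e\rfloor\}$ of the factors. By Chebyshev's estimate,
\[
\log\Delta(j,M)\le\sum_{p^e}\min\{j,\lfloor M/p^e\rfloor\}\log p=\sum_{i=1}^j\ \sum_{p^e\le M/i}\log p\ll M\log2j.
\]
The coefficient in part~(b) is a sum of at most $2^k$ terms $\pm\prod_ib_i^{k_i}/k_i$, where the $k_i$ are positive integers with sum~$k$. Both assertions about it follow.
\end{proof}

\begin{lemma}\label{dirichlet}
Let $\theta_1,\dots,\theta_N$ be real numbers that, together with~$1$, span a $\Q$-vector space of dimension~$h$, and let $\kappa>0$. If $\max_i\|q\theta_i\|\ge q^{-\kappa}$ for all large integers~$q$, then $h\ge1+1/\kappa$.
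\end{lemma}

\begin{proof}
The $\theta_i$ cannot all be rational, so $h\ge2$. Choose a basis $1,\omega_1,\dots,\omega_{h-1}$, and let $D$ be a common denominator for the coordinates of the~$\theta_i$. By Dirichlet's theorem, there are arbitrarily large integers $q'$ with $\max_l\|q'\omega_l\|\le(q')^{-1/(h-1)}$. For $q=Dq'$, the quantity $\max_i\|q\theta_i\|$ is then at most a fixed multiple of $q^{-1/(h-1)}$. Hence $\kappa\ge1/(h-1)$.
\end{proof}

The last tool is Chardin's bound~\cite{C} for Hilbert functions, applied to the projective closure of an affine variety.

\begin{lemma}\label{chardin}
Let $\mathfrak p$ be a prime ideal of a polynomial ring over~$\Q$, defining an affine variety of dimension $d$ and degree~$\delta$. Then for every $j\ge1$, the polynomials of degree at most $j$ span a space of dimension at most $\delta\binom{j+d}{d}$ modulo~$\mathfrak p$.
\end{lemma}

\begin{thebibliography}{99}

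\bibitem{Ba} A.~Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.

\bibitem{BB} D.~Bertrand and F.~Beukers, \'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{18} (1985), 181--192.

\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{BEK} P.~Borwein, T.~Erd\'elyi, and G.~K\'os, Littlewood-type problems on $[0,1]$, \emph{Proc. London Math. Soc.} (3) \textbf{79} (1999), 22--46.

\bibitem{C} M.~Chardin, Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique, \emph{Bull. Soc. Math. France} \textbf{117} (1989), 305--318.

\bibitem{EST} P.~Erd\H os, C.~L.~Stewart, and R.~Tijdeman, Some Diophantine equations with many solutions, \emph{Compositio Math.} \textbf{66} (1988), 37--56.

\bibitem{F} S.~Fischler, Linear independence of odd zeta values using Siegel's lemma, arXiv:2109.10136.

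\bibitem{G} A.~I.~Galochkin, Estimates from below of polynomials in the values of analytic functions of a certain class, \emph{Mat. Sb.} \textbf{95} (1974), 396--417.

\bibitem{L} J.~Li, Dimension and irrationality in Chowla--Milnor spaces, arXiv:2612.44802.

\bibitem{R} D.~Roy, Matrices whose coefficients are linear forms in logarithms, \emph{J. Number Theory} \textbf{41} (1992), 22--47.

\bibitem{RW} D.~Roy and M.~Waldschmidt, Approximation diophantienne et ind\'ependance alg\'ebrique de logarithmes, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{30} (1997), 753--796.

\bibitem{S} C.~L.~Siegel, \"Uber einige Anwendungen diophantischer Approximationen, \emph{Abh. Preuss. Akad. Wiss. Phys.-Math. Kl.} (1929), no.~1.

\bibitem{W} M.~Waldschmidt, \emph{Diophantine Approximation on Linear Algebraic Groups}, Springer, 2000.

\end{thebibliography}

\end{document}
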